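\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\title{Numerical properties of minimal models of isotrivial fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{problem}[lemma]{Problem}
\newtheorem*{teoA}{Theorem A}
\newtheorem*{teoB}{Theorem B}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\lr}{\longrightarrow}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{abstract}
Let $X$ be a minimal, non ruled surface birational to an isotrivial
fibration. We show that $K_X^2\le 8\chi(\mO_X)-5$, unless $X$ is a
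quasi-bundle or the minimal resolution of a quotient $(C_1\times C_2)/G$ with
one of five explicit sets of singularities. Hence Polizzi's inequalities
$K_X^2\le 8\chi(\mO_X)-2$ and, for $K_X$ ample, $K_X^2\le 8\chi(\mO_X)-5$ need
no assumption on the base curve or on the irregularity. This solves a problem
posed by him. For fibrations over $\mP^1$ we improve the second inequality to
$K_X^2\le 8\chi(\mO_X)-6$. All these bounds are sharp.
\end{abstract}

\maketitle

\section{Introduction}

A fibration $\varphi\colon X\lr C$ of a smooth projective surface is
\emph{isotrivial} if its smooth fibres are mutually isomorphic. The basic
examples come from a finite group $G$ acting faithfully on two curves $C_1$,
$C_2$ and diagonally on their product. The minimal resolution
$\lambda\colon S\lr T=(C_1\times C_2)/G$, with its two projections
$\alpha_i\colon S\lr B_i:=C_i/G$, is a \emph{standard isotrivial fibration}; it
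is a \emph{quasi-bundle} if $T$ is smooth. Every isotrivial fibration is
birational, over its base, to some $\alpha_2$ (\cite[Section 2]{Se96}).

Serrano \cite{Se96} proved that an isotrivially fibred surface satisfies
$K^2\le 8\chi$, and Tan \cite{Ta96} that equality forces it to be ruled or a
quasi-bundle. Leaving these two cases aside, Polizzi \cite[Theorem B]{Po10}
obtained for $g(C)\ge1$ the sharp bounds $K^2\le 8\chi-2$ and, if $K$ is ample,
$K^2\le8\chi-5$. He asked what happens for $g(C)=0$, and for the minimal model
of $S$ when $q(S)=0$.

The second question is the harder one. The method of \cite{Po10}, like the
local Chern numbers of Tan and Lu--Tan \cite{Ta96, LT13}, works one fibre at a
time, and it does give $K^2\le 8\chi-2$ for the \emph{relatively} minimal model
over any base. But a regular $S$ can contain $(-1)$-curves which dominate both
$B_1$ and $B_2$, as Bauer and Pignatelli discovered in \cite{BP12}. Contracting
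them increases $K^2$ and turns both fibrations into pencils with base points,
so that not even Serrano's theorem applies. Sufficient conditions for the
absence of such curves are given in \cite{BP12, BP16} and, recently, by
Fallucca \cite{Fa26}. Our first result needs no such condition.

\begin{teoA}
Let $\lambda\colon S\lr T$ be a non ruled standard isotrivial fibration and let
$X$ be the minimal model of $S$. Then
\[
K_X^2\le 8\chi(\mO_X)-5,
\]
unless $S=X$ and we are in one of the following cases, all of which occur.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l}
8\chi(\mO_X)-K_X^2 & \mathrm{Sing}(T)\\ \hline
0 & \emptyset\\
2 & 2\times\frac12(1,1)\\
3 & \frac13(1,1)+\frac13(1,2)\\
4 & 4\times\frac12(1,1),\quad \frac14(1,1)+\frac14(1,3)\quad\text{or}\quad
2\times\frac15(1,2)
\end{array}
\]
\end{teoA}

In particular $K_X^2\le8\chi(\mO_X)-5$ whenever $S$ is not minimal. This is
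optimal also for $q=0$, since the non-minimal surface of \cite{BP12} has
$\chi=1$ and $K_X^2=3$. Our second result gives the best bounds over every base.

\begin{teoB}
Let $X$ be a non ruled surface which is not a quasi-bundle. Assume that $X$
carries a relatively minimal isotrivial fibration $\varphi\colon X\lr C$, with
$g(C)$ arbitrary, or that $X$ is minimal and birational to an isotrivial
fibration.
\begin{itemize}
\item[$(i)$] We have $K_X^2\le 8\chi(\mO_X)-2$. In case of equality $X$ is
minimal of general type, and the singular locus of its canonical model consists
of two nodes.
\item[$(ii)$] If $K_X$ is ample, then $K_X^2\le 8\chi(\mO_X)-5$.
\item[$(iii)$] If $K_X$ is ample and $X$ carries an isotrivial fibration over
$\mP^1$, then $K_X^2\le 8\chi(\mO_X)-6$.
\end{itemize}
Equality is attained in $(i)$ for every value of $g(C)$, in $(ii)$ for every
$g(C)\ge1$, and in $(iii)$.
\end{teoB}

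The paper is organized as follows. Section \ref{sec:prel} collects what we need
about standard isotrivial fibrations. Two inputs are due to Bauer and
Pignatelli: a parity condition on $K_S^2$, and the fact that a $(-1)$-curve
meets the exceptional divisor $E$ of $\lambda$ at least three times.

In Section \ref{sec:min} we push $E$ down to $X$, instead of trying to locate
the $(-1)$-curves. This expresses $8\chi(\mO_X)-K_X^2$ as a sum of non-negative
terms (Theorem \ref{formula}), and the bound $8\chi-2$ follows at once.

In Section \ref{sec:nonmin} we assume that $S$ is not minimal and
$K_X^2\ge8\chi-4$. The Hodge index theorem leaves three configurations, which
we exclude by looking at the action of $G$. In Section \ref{sec:final} we treat
fibrations over $\mP^1$, give examples and prove the two theorems. No computer
calculation is used.

\medskip
\noindent\textbf{Notations and conventions.} We work over $\mathbb C$, and
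\emph{ruled} means of Kodaira dimension $-\infty$. The symbols
$\sA_n,\sD_n,\sE_n$ denote the simple \emph{curve} singularities
(\cite[II.8]{BHPV}), and $d_p$ is the delta invariant of a curve at a point
$p$. In a continued fraction, $2^h$ stands for $h$ entries equal to $2$.

\section{Preliminaries}\label{sec:prel}

\subsection{Standard isotrivial fibrations}
Let $E$ be the reduced exceptional divisor of $\lambda$. Over a singular point
of type $\frac1n(1,q)$ it is a \emph{string} of smooth rational curves with
self-intersections $-b_1,\dots,-b_l$, where $\frac nq=[b_1,\dots,b_l]$ and
$b_i\ge2$. The reversed continued fraction equals $\frac n{q'}$, where
$qq'\equiv1 \pmod n$. We call the $b_i$ the \emph{entries}, $n$ the
\emph{order} and $\frac{q+q'}n$ the \emph{weight} of the string, which is
\emph{symmetric} if $q=q'$. The following elementary facts will be used freely.
Appending an entry increases $\frac qn$, and
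\[
\frac1{b_1}\le\frac qn<\frac1{b_1-1},\qquad \frac qn\le\frac l{l+1},\qquad
n\ge1+\sum(b_i-1),\qquad n\ge 2b_i-1\ \text{ if } l\ge2 .
\]

By \cite[Theorem 2.1]{Se96}, if $H$ is the (cyclic) stabilizer of a point of
$C_2$, the corresponding fibre of $\alpha_2$ consists of a \emph{central
component} $Y\cong C_1/H$ and of one string of order $n$ for each branch point
of $C_1\lr C_1/H$ with branching number $n$. Each string meets $Y$ once,
transversally, in its first component, and
\begin{equation}\label{eq:Y}
Y^2=-\sum \frac qn ,
\end{equation}
the sum being over the strings in the fibre (\cite[Proposition 2.8]{Po10}). The
same holds for $\alpha_1$ with the strings reversed. Summing over all strings
of $E$, put
\[
\sigma_1=\sum\frac{q'}n,\qquad \sigma_2=\sum\frac qn,\qquad
\sigma=\sigma_1+\sigma_2 .
\]
By \eqref{eq:Y}, \emph{$\sigma_i$ is an integer, not smaller than the number of
reducible fibres of $\alpha_i$}. So $\sigma\ge2$ if $E\ne0$. Let $\ell$ be the
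number of components of $E$ and $\beta$ the sum of all its entries. Then
\begin{equation}\label{eq:S}
3\big(8\chi(\mO_S)-K_S^2\big)=\sigma+\beta,\qquad
8\chi(\mO_S)-K_S^2\equiv\ell\pmod 2 .
\end{equation}
For the equality see \cite{Po10} or \cite[Section 1]{BP12}. The congruence is
proved in \cite[Section 4]{BP16}; it comes from $8\chi-K_S^2=h^{1,1}-2p_g-2$
and $h^{1,1}=\ell+2+2\dim\big(H^{1,0}(C_1)\otimes H^{0,1}(C_2)\big)^G$.

\begin{lemma}\label{strings}
\begin{itemize}
\item[$(i)$] The order of a string of $E$ divides the least common multiple of
the orders of the other strings.
\item[$(ii)$] The number of asymmetric strings is not $1$. If it is $0$, then
$\sigma_1=\sigma_2$.
\item[$(iii)$] If $E$ consists of two strings, they have the form $\frac nq$,
$\frac n{n-q}$, and $\sigma=2$, $\beta=3\ell-2$.
\item[$(iv)$] If $E$ consists of $[2]$ and of two more strings having four
entries in all, these four entries add up to at least $18$.
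\end{itemize}
\end{lemma}

\begin{proof}
Parts $(i)$--$(iii)$ follow from $\sigma_1,\sigma_2\in\mZ$, the value of
$\beta$ being given by Riemenschneider's duality \cite{Ri74}. In $(iv)$ the two
strings contribute at most $\frac43$, hence exactly $\frac12$, to each
$\sigma_i$. If both have length two, their first entries $b,b'$ satisfy
$\frac1b+\frac1{b'}<\frac12$, so $b+b'\ge9$; the same holds for the last
entries. Otherwise, by $(ii)$, the strings are $[a,c,a]$ and $[b]$, with
$a\ge3$. If $(a,c)=(3,2)$ then $b=12$. If not, $a(ac-2)\ge21$ divides $2b$ by
$(i)$, so $b\ge11$.
\end{proof}

\subsection{Rational curves}
Assume $g(C_1),g(C_2)\ge2$, and set
\[
\theta_i=\frac{2g(C_i)-2}{|G|}=2g(B_i)-2+\sum\Big(1-\frac1m\Big)>0,
\]
where $m$ runs over the branching numbers of $C_i\lr B_i$. It is elementary
that $\theta_i<\frac1{12}$ only if $B_i\cong\mP^1$ and these numbers are
$(2,4,5)$, with $\theta_i=\frac1{20}$, or $(2,3,m)$, with $7\le m\le11$ and
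$\theta_i=\frac16-\frac1m$.

Let $R\not\subset E$ be a smooth rational curve on $S$. Let $R'$ be the
normalization of a component of the preimage of $\lambda(R)$ in
$C_1\times C_2$; then $g(R')\ge2$. Let $o(c)$ be the branching number of the
Galois cover $R'\lr R$ at $c\in R$. It is $1$ if $c\notin E$, and otherwise it
divides the order of the string through $c$. By the Hurwitz formula,
\[
\theta_R:=-2+\sum_{c\in R}\Big(1-\frac1{o(c)}\Big)>0 .
\]
This gives the following observation of \cite[Section 4]{BP12}.

\begin{lemma}\label{three}
The curve $R$ meets $E$ in at least three distinct points.
\end{lemma}

Suppose that $\alpha_i|_R$ has degree $d>0$, and let $\rho_i(c)$ be the
ramification index of $R'\lr C_i$ at the points over $c$. If $y=\alpha_i(c)$
has branching number $m$, then $o(c)$ divides $m$, and the local degree of
$\alpha_i|_R$ at $c$ is $m\rho_i(c)/o(c)$. From this, and from the Hurwitz
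formula for $R'\lr C_i$, we get
\begin{equation}\label{eq:RH}
\frac dm=\sum_{\alpha_i(c)=y}\frac{\rho_i(c)}{o(c)},\qquad\qquad
\theta_R=d\,\theta_i+\sum_{c\in R}\frac{\rho_i(c)-1}{o(c)} .
\end{equation}

\begin{lemma}\label{237}
Let $R$ be a $(-1)$-curve meeting $E$ in exactly three points $c_1,c_2,c_3$,
with $c_1$ on a string $[2]$ and $c_2$ on a string $[3]$. Then $\sigma\ge6$.
\end{lemma}

\begin{proof}
Since $\theta_R>0$, the numbers $o(c_j)$ are $2,3,n$ with $n\ge7$. If $R$ were
a central component, the third string would be $[6]$ by \eqref{eq:Y}. So, for
each $i$, the map $\alpha_i|_R$ has degree $d>0$. It is enough to show $d=1$,
because then the $c_j$ lie on three distinct reducible fibres of $\alpha_i$.

As $\theta_R<\frac16$, \eqref{eq:RH} gives $\rho_i(c)=1$ for $c\ne c_3$, and
$d\theta_i=\frac16-a$ with $a=\rho_i(c_3)/n$. Suppose $d\ge2$. Then
$\theta_i<\frac1{12}$, so the branching numbers are $(2,3,m)$ with
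$7\le m\le11$, and $c_3$ lies over the point $y$ with branching number $m$.
Write the first relation in \eqref{eq:RH} as $\frac dm=a+z$. Comparing with
$d(\frac16-\frac1m)=\frac16-a$ we find $z=\frac{d-1}6$, and $\frac dm>z$ reads
$d(m-6)<m$. Hence $d\le6$ and $0<z<1$, so $c_1$ or $c_2$ lies over $y$. In the
first case $d\ge4$ and $m$ is even; in the second $d\ge3$ and $m=9$. Both
contradict $d(m-6)<m$.
\end{proof}

\section{The minimal model}\label{sec:min}

From now on $S$ is not ruled, so $g(C_i)\ge1$. Let $\pi\colon S\lr X$ be the
morphism onto the minimal model, and set
\[
\delta:=8\chi(\mO_X)-K_X^2 .
\]

\begin{lemma}\label{easy}
If $T$ is smooth, then $S=X$ and $\delta=0$. If $T$ is singular and some $C_i$
is elliptic, then $\delta\ge8$.
\end{lemma}

\begin{proof}
In the first case $C_1\times C_2\lr S$ is \'etale. In the second, let
$g(C_1)=1$. By the canonical bundle formula, $X$ is the relatively minimal
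model of the elliptic fibration $\alpha_2$, and $K_X^2=0$. The central
component of a reducible fibre is a ramified quotient of $C_1$, so all
components of this fibre are rational. Hence $12\chi(\mO_X)=e(X)>0$.
\end{proof}

\emph{In the rest of this section and in the next one, $T$ is singular and
$g(C_1),g(C_2)\ge2$.}

\subsection{A formula for $\delta$}
Factor $\pi$ as $S=X_\nu\lr\cdots\lr X_0=X$, where $X_j$ is the blow-up of
$p_j\in X_{j-1}$, with exceptional curve $e_j$. Let $\Delta_j$ be the
push-forward of $E$ to $X_j$; it is a reduced divisor. Let $m_j$ be the
multiplicity of $\Delta_{j-1}$ at $p_j$. Put $\eps_j=1$ if $e_j\subset\Delta_j$
and $\eps_j=0$ otherwise, and call $m_j+\eps_j-3$ the \emph{excess} of the
$j$-th blow-up.

\begin{lemma}\label{centres}
The points of $X_j$ over which $S\lr X_j$ is not an isomorphism are exactly the
singular points of $\Delta_j$ which are not nodes. If $\eps_j=0$, then
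$\Delta_{j-1}$ has at least three distinct tangents at $p_j$. In particular,
every excess is non-negative.
\end{lemma}

\begin{proof}
A singular point other than a node must be blown up, since $E$ is nodal.
Conversely, suppose that $x\in X_j$ is blown up, and that near $x$ the curve
$\Delta_j$ is empty, smooth or nodal. Then all later curves $\Delta_h$ have
normal crossings over $x$. The last exceptional curve over $x$ is therefore a
$(-1)$-curve of $S$ meeting $E$ in at most two points. It is not in $E$, so
Lemma \ref{three} is contradicted. This proves the first claim, and shows that
$m_j\ge2$ for all $j$.

It follows that $E$ is mapped into $\Delta_j$. So if $\eps_j=0$, Lemma
\ref{three} applied to the strict transform of $e_j$ shows that $e_j$ meets
$\Delta_j$ in at least three points.
\end{proof}

Put $\Delta=\Delta_0$. Let $Z_1,\dots,Z_k$ be the components of $E$ which are
not contracted by $\pi$; by Lemma \ref{centres} we have $k\ge1$. Set
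\[
\kappa_i=K_X\cdot\pi(Z_i)\ge0,\qquad \kappa=\sum\kappa_i,\qquad
\eta=\sum_j(m_j+\eps_j-3)\ge0,
\]
and let $\nu_0$ be the number of indices with $\eps_j=0$.

\begin{theorem}\label{formula}
We have
\begin{equation}\label{eq:main}
3\delta=\kappa+2k+\sigma+\eta,\qquad\qquad \delta\equiv k+\nu_0\pmod2 .
\end{equation}
\end{theorem}

\begin{proof}
Let $k_j$ be the number of components of $\Delta_j$, and put
$\Phi_j=K_{X_j}\Delta_j+2k_j+3(K_{X_j}^2-8\chi)$. The $j$-th blow-up changes
the three summands by $m_j-\eps_j$, $2\eps_j$ and $-3$, so
$\Phi_\nu-\Phi_0=\eta$. Now $\Phi_0=\kappa+2k-3\delta$. By adjunction
$K_SE+2\ell=\beta$, so $\Phi_\nu=-\sigma$ by \eqref{eq:S}. Finally,
\eqref{eq:S} gives $\delta\equiv\ell-\nu=k-\nu_0$.
\end{proof}

\begin{corollary}\label{two}
We have $\delta\ge2$. If $\delta\le7$, then $X$ is of general type and
$K_X^2\ge8-\delta$.
\end{corollary}

\begin{proof}
Indeed $3\delta\ge2k+\sigma\ge4$. Since $K_X^2\ge0$, it follows that
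$\chi(\mO_X)\ge1$.
\end{proof}

\subsection{Special points}
A singular point $p$ of $\Delta$ which is not a node will be called
\emph{special}. Let $\eta_p$ be the total excess of the blow-ups over $p$. For
a branch of $\Delta$ at $p$, let $w$ be the sum of the multiplicities of its
strict transforms at the points $p_j$. If $w_i$ is the sum of these numbers
over the branches of $\pi(Z_i)$, adjunction gives
\begin{equation}\label{eq:b}
b_i:=-Z_i^2=2+\kappa_i+w_i\qquad(i=1,\dots,k).
\end{equation}
From now on $b_1,\dots,b_k$ have this meaning. A string is \emph{inner} if
$\pi$ contracts it to a point, and \emph{outer} otherwise. Let $L$ be the least
common multiple of the orders of the inner strings. By Lemma
\ref{strings}$(i)$, \emph{if there is only one outer string, its order divides
$L$}.

\begin{lemma}\label{table}
Over a simple special point $p$ there is exactly one curve not contained in
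$E$. It is a $(-1)$-curve and meets $E$ in three points. The other curves over
$p$ form inner strings, of total weight $s_p$, and possibly a chain (the
\emph{tail}) attached by its first component to the last branch listed in the
table below.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c|c|c|c|c}
p & d_p & \eta_p & w & \text{inner strings} & s_p & \text{tail}\\ \hline
\sA_{2h},\ h\ge1 & h & h-1 & 2h+2 & [2],\ [2^{h-1},3] & \frac{5h}{2h+1} & \\
\sA_{2h-1},\ h\ge2 & h & h-2 & h,\ h & [2^{h-1}] & 2-\frac2h & \\
\sD_{2h+2},\ h\ge1 & h+2 & h-1 & h,\ h,\ 1 & & 0 & [2^{h-1}]\\
\sD_{2h+3},\ h\ge1 & h+2 & h & 2h+2,\ 1 & [2] & 1 & [2^{h-1},3]\\
\sE_6 & 3 & 2 & 6 & [4],\ [2,2] & \frac{11}6 & \\
\sE_7 & 4 & 2 & 4,\ 2 & [3] & \frac23 & [2]\\
\sE_8 & 4 & 3 & 7 & [3],\ [3,2] & \frac53 &
\end{array}
\]
The same description holds over the simple, non-nodal singular points of any
$\Delta_j$.
\end{lemma}

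\begin{proof}
At a point $\sD_4$ we have $\eps_j=0$: otherwise $\Delta_j$ would be nodal
along $e_j$, which would remain a $(-1)$-curve in $E$. The process then stops.
At all other simple points $\eps_j=1$ by Lemma \ref{centres}. Apart from one
node in the cases $\sD_n$, the curve $\Delta_j$ then has a single singular
point on $e_j$, according to the rules
\[
\sA_2\to\sA_3,\qquad \sA_n\to\sD_{n+1}\ (n\ge3),\qquad \sD_5\to\sA_3,\qquad
\sD_n\to\sD_{n-2}\ (n\ge6),
\]
\[
\sE_6\to\sA_5,\qquad \sE_7\to\sD_6,\qquad \sE_8\to\sE_7 .
\]
The table follows by induction.
\end{proof}

If $p=p_1$ is not simple, then either $m_1\ge4$, or $m_1=3$ and the strict
transform of $\Delta$ has a triple point $p_2\in e_1$. In the latter case
$\eps_1=1$ and $m_2=4$. So for a non-simple point
\begin{equation}\label{eq:nonsimple}
d_p\ge6,\qquad \eta_p\ge1+\eps_1 .
\end{equation}

\section{The non-minimal case}\label{sec:nonmin}

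This section is devoted to the following result.

\begin{theorem}\label{nonminimal}
If $S$ is not minimal, then $\delta\ge5$.
\end{theorem}

Assume by contradiction that $\nu>0$ and $\delta\le4$, so that
\begin{equation}\label{eq:12}
\kappa+2k+\sigma+\eta=3\delta\le12,\qquad \sigma\ge2 .
\end{equation}
By Corollary \ref{two}, $X$ is of general type and $K_X^2\ge4$. We have
$\kappa\ge1$, because the $(-2)$-curves of $X$ form a nodal curve. By the Hodge
index theorem, a reduced curve $\Gamma$ with $K_X\Gamma=a$ has
$\Gamma^2\le a^2/4$, and $\Gamma^2<0$ if $a=0$. Hence $p_a(\Gamma)\le P(a)$,
where
\[
P(a)=a\ \text{ for } a\le3,\qquad P(4)=5,\qquad P(5)=6,\qquad P(6)=8 .
\]
Let $r$ be the number of nodes of $\Delta$. Taking $\Gamma=\Delta$ and summing
over the special points, we get
\begin{equation}\label{eq:H}
\sum d_p+r\le P(\kappa)+k-1 .
\end{equation}
In each row of the table, $d_p-\eta_p$ is the number of branches. So the
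components through a simple special point $p$ form a curve with
$p_a\ge\eta_p+1$, and
\begin{equation}\label{eq:L}
\eta_p\le\kappa-1\qquad\text{if $p$ is simple and }\kappa\le3 .
\end{equation}

\subsection{Reduction to three configurations}

\begin{lemma}\label{nocusp}
No $\Delta_j$ has a point $\sA_2$. In particular $d_p\ge2$ for all special
points $p$.
\end{lemma}

\begin{proof}
Otherwise Lemma \ref{237} applies, so $\sigma\ge6$ and $\kappa+2k+\eta\le6$.
Then $k\le2$ and $\sum d_p\le5$. Thus all special points are simple and, by the
rules in the proof of Lemma \ref{table}, one of them is of type $\sA_2$.

If $k=2$, then $\kappa+\eta\le2$, so $\eta=0$ by \eqref{eq:L}. The curve
$\pi(Z_i)$ has at most $\kappa_i$ cusps and $\sum d_p\le3$, so there are at
most two special points. The inner strings weigh at most $\frac{10}3$ and the
outer ones at most $2$, against $\sigma\ge6$.

If $k=1$, then $L\ge b_1\ge7$, which forces $\eta\ge1$. So $\kappa\le3$,
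$\sum d_p\le3$, and the special points are $\sA_2$ and $\sA_4$. Then $[2,3]$ is
the only asymmetric string, against Lemma \ref{strings}$(ii)$.
\end{proof}

\begin{lemma}\label{simple}
All special points are simple.
\end{lemma}

\begin{proof}
Let $p=p_1$ be non-simple. By \eqref{eq:nonsimple}, \eqref{eq:12} and
\eqref{eq:H}, either $k=2$ and $\kappa\in\{4,5\}$, or $k=1$ and
$5\le\kappa\le7$. In both cases $\delta=4$.

\emph{Case $k=2$.} Here $\nu_0$ is even, and $p$ is the only special point
since $\sum d_p\le7$. If $\eps_1=0$, then $m_1=4$ and $\Delta_1$ has at worst a
node on $e_1$; so $\nu_0=1$, a contradiction. Hence $\eps_1=1$, which gives
$\kappa=4$, $\eta=\sigma=2$ and $d_p=6$. If $m_1=3$, then $\eps_2=0$ and
$\Delta_2$ is smooth over $p$, so again $\nu_0=1$. If $m_1=4$, the strict
transform of $\Delta$ is smooth over $p$ and all later excesses vanish. So
$\Delta_1$ has $\nu_0\ge2$ points $\sA_3$. Each gives an inner string $[2]$,
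and $\sigma>2$, a contradiction.

\emph{Case $k=1$.} Here $L\ge b_1\ge11$ by \eqref{eq:b}. We show that
$L\le10$.

Suppose $\eps_1=0$. If $\kappa\le6$, then $p_a(\Delta_1)\le P(6)-6=2$. If
$\kappa=7$, all later excesses vanish. In both cases $\Delta_1$ has only nodes
and points $\sA_3$, $\sA_4$, $\sD_4$, so $L\le10$.

Suppose $\eps_1=1$ and $\eta=2$. All the excess is spent at $p_1$ if $m_1=4$,
and at $p_1,p_2$, with $\eps_2=0$, if $m_1=3$. So every contracted component of
$E$ other than $e_1$ comes from a point $\sA_3$, and is a string $[2]$. By
Lemma \ref{centres} every $p_j$ lies on the strict transform of $\Delta$, so at
most $m_1\le4$ of them lie on that of $e_1$. The entry of $e_1$ is thus at most
$5$, and $L\le10$.

Suppose $\eps_1=1$ and $\eta\ge3$. Then $\kappa=5$, $\eta=3$, $d_p=6$, and $p$
is the only special point. If $m_1=4$, the strict transform of $\Delta$ in
$X_1$ is smooth and the remaining excess is $1$, so its contact orders with
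$e_1$ are $3$ and $1$. If $m_1=3$, the strict transform in $X_2$ is smooth,
$\eps_2=1$ and no excess remains, so its contact orders with $e_2$ are $2$ and
$1$. The transversal intersection is never blown up, so $e_1$ (and $e_2$, in
the second case) belongs to the outer string. Hence $L\le3$.
\end{proof}

It follows that $\nu_0$ is the number of special points, and that there are
$k-r$ outer strings.

\begin{lemma}\label{k2}
We have $k\ge2$.
\end{lemma}

\begin{proof}
Let $k=1$, so that $L\ge b_1\ge6$. Call \emph{heavy} the points $\sA_n$
$(n\ge4)$ and $\sE_n$. The other special points only give inner strings $[2]$,
so a heavy point exists. The number $\eta_p+s_p$ equals $\frac73$ for $\sA_5$
and $\frac83$ for $\sE_7$, and it is at least $3$ for the other heavy points.
By \eqref{eq:12} we have $\kappa+\sum(\eta_p+s_p)<10$.

Suppose there are several heavy points. Then $\kappa\ge4$ by \eqref{eq:H}, so
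there are exactly two, and $\kappa\le5$. If $\kappa=5$, both are $\sA_5$ and
$L\le6<b_1$. If $\kappa=4$, then $\sum d_p\le5$, so the special points are
$\sA_4$ and $\sA_5$, against Lemma \ref{strings}$(ii)$.

So there is a single heavy point $p$. If it is $\sA_{2h-1}$ or $\sE_7$, then
$L\le2h<b_1$ or $L\le6<b_1$, respectively. If it is $\sA_{2h}$ or $\sE_8$, then
$L=4h+2$ or $L=30$, and exactly one inner string is asymmetric. So the outer
string is asymmetric too, and it contains the tail of a point $\sD_n$, $n\ge5$.
Its order is at least $2b_1-1$. This exceeds $L$, since \eqref{eq:b} gives
$b_1>2h+2$ in the first case and $b_1\ge2+4+7+5$ in the second. Finally, if $p$
is $\sE_6$, then $L=12$, $\kappa\ge3$ and $b_1\ge11$. So the outer string is
$[12]$, $\kappa=4$, and $p$ is the only special point. Then $\sigma=\eta=2$ and
$3\delta=10$, which is absurd.
\end{proof}

\begin{lemma}\label{eta1}
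We have $\eta\le1$.
\end{lemma}

\begin{proof}
Let $\eta\ge2$. Then $\kappa\ge2$ by \eqref{eq:L}, so $\delta=4$, $k\le3$ and
$\sigma\le4$. There are at least two special points: for $k=2$ because $\nu_0$
is even, and for $k=3$ by \eqref{eq:L}, since then $\kappa=2$. If
$\sum d_p\le4$, they are two points $\sA_4$ and $\sigma>4$. So $\sum d_p\ge5$,
which forces $k=2$, $\kappa=4$ and $\sigma=\eta=2$. There are then exactly two
special points $p,p'$, and
\[
d_p+d_{p'}+r\le6,\qquad s_p+s_{p'}<2 .
\]
In particular $\sA_4$ and $\sA_6$ do not occur. If $\eta_p=\eta_{p'}=1$, each
point is $\sA_5$ or $\sD_5$, and $s_p+s_{p'}\ge2$. So we may assume that
$\eta_p=2$ and that $p'$ is $\sA_3$ or $\sD_4$. In the first case $p$ is
$\sE_7$; the string containing its tail weighs more than $\frac12$, so
$\sigma>1+\frac23+\frac12$. In the second case $p$ is $\sE_6$, $r=0$ and
$b_1+b_2=17$, so $\sigma=\frac{11}6+\frac2{b_1}+\frac2{b_2}>2$. Both contradict
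$\sigma=2$.
\end{proof}

\begin{proposition}\label{configs}
There is a $(-1)$-curve $R\subset S$, meeting $E$ in exactly three points, such
that one of the following holds.
\begin{itemize}
\item[(I)] The strings are $[2]$, $[3,3]$, $[8]$, and $R$ meets each of them.
\item[(II)] The strings are $[2,2]$, $[6]$, $[6]$, and $R$ meets each of them.
\item[(III)] The strings are $[2]$, $[3,3]$, $[8]$, and $R$ meets $[2]$ once and
$[8]$ twice.
\end{itemize}
\end{proposition}

\begin{proof}
There are $t$ points $\sA_3$, $u$ points $\sD_4$ and, if $\eta=1$, one more
special point $p$, of type $\sA_4$, $\sA_5$, $\sD_5$ or $\sD_6$. By
\eqref{eq:b},
\begin{equation}\label{eq:sum}
\sum b_i=2k+\kappa+4t+3u+W,
\end{equation}
where $W=0$ if $\eta=0$, $W=6$ for $\sA_4,\sA_5$, and $W=5$ for $\sD_5,\sD_6$.
If $\eta=1$, then $\kappa\ge2$ and $k\le3$. If $\eta=0$, then $k\le4$ and
$\sum b_i\ge2k+4$. A single outer string would have order at least
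$1+k+\kappa+W$, whereas $L\le10$ if $W=6$ and $L\le2$ otherwise. This is
impossible, so $r\le k-2$.

\smallskip
\noindent\textbf{Case 1: $\eta=1$, $k=2$.} Since $r=0$, at most one string can
be asymmetric, hence none is. This excludes $\sA_4$, and also $\sD_6$, which
gives a string $[b_i,2]$ with $b_i\ge3$.

If $p$ is $\sD_5$, the string containing the tail is $[3,3]$, say $b_1=3$. From
$\frac38+\frac1{b_2}\in\frac12\mZ$ we get $b_2=8$, and \eqref{eq:sum} gives
$t=u=0$. The branch with $w=4$ lies on $\pi(Z_2)$, and we are in (I).

If $p$ is $\sA_5$, then $\frac23+\frac t2+\frac1{b_1}+\frac1{b_2}\in\mZ$ and
$b_1+b_2\ge12$. So $t$ is even, and the $b_i$ are $6,6$ or $4,12$. Now
\eqref{eq:sum} gives $t=0$, and $\sigma+\beta$ is $18$ or $22$. By \eqref{eq:S}
only the first value is possible. The two branches lie on different components
by \eqref{eq:b}, and we are in (II).

\smallskip
\noindent\textbf{Case 2: $\eta=1$, $k=3$.} Here $\delta=4$, $\kappa+\sigma=5$,
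$r\le1$ and $\nu_0$ is odd. Since $\sum d_p\le5$, we have $t=u=0$.

If $p$ is $\sA_4$, then $\sigma=3$ and $\kappa=2$. The component through $p$
has $\kappa_i=2$, so the other two have $b_i=2$. One of the outer strings is
then $[2]$ or $[2,2]$, which gives $\sigma>3$.

If $p$ is $\sA_5$, all strings are symmetric by Lemma \ref{strings}$(ii)$. So
$\sigma=2$, $\sum b_i=15$, and the outer strings contribute $\frac13$ to
$\sigma_2$. Hence all $b_i\ge4$, and any two of them have sum at most $11$. The
contribution is then at least $\frac4{11}>\frac13$.

If $p$ is $\sD_6$, we contradict Lemma \ref{strings}$(ii)$ when $r=0$. When
$r=1$ we contradict Lemma \ref{strings}$(iii)$, since $\ell=4$ and
$\beta=13+\kappa$.

If $p$ is $\sD_5$, the four entries of the outer strings add up to
$14+\kappa\le17$, so $r=0$ by Lemma \ref{strings}$(iv)$. The outer strings are
then $[3,3]$, $[b]$, $[b']$, and $\sigma=2$. So $\frac1b+\frac1{b'}=\frac18$
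and $b+b'=11$, which is impossible.

\smallskip
\noindent\textbf{Case 3: $\eta=0$, $r=2$.} Here $k=4$, $\kappa\le2$, and
$2t+3u\le3$ by \eqref{eq:H}. If $t=0$ we contradict Lemma \ref{strings}$(iii)$,
since $\beta\ge12$. If $t=1$ we contradict Lemma \ref{strings}$(iv)$, since
$\sum b_i\le14$.

\smallskip
\noindent\textbf{Case 4: $\eta=0$, $r=1$.} The string of length two is
symmetric, say $[b,b]$, and $\sigma$ is even.

Let $k=4$. Then $\kappa=\sigma=2$, $t\le1$ and $2t+3u\le4$. If $t=1$, then
$2b+b_3+b_4=14$, and the outer strings contribute at least
$\frac1b+\frac1{b_3}+\frac1{b_4}\ge\frac9{12}$ to $\sigma_2$, instead of
$\frac12$. If $t=0$, then $2b+b_3+b_4=13$ and
$\frac b{b^2-1}+\frac1{b_3}+\frac1{b_4}=1$; none of $b=2,3,4$ gives a solution.

So $k=3$ and $\frac b{b^2-1}+\frac1{b_3}\in\{\frac12,1\}$. The solutions are
$(b,b_3)=(2,3)$ and $(3,8)$, and the first violates $\sum b_i\ge10$. For the
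second $t$ is odd, so $t=1$ by \eqref{eq:sum}. By \eqref{eq:b} both branches of
the point $\sA_3$ lie on $\pi(Z_3)$, and we are in (III).

\smallskip
\noindent\textbf{Case 5: $\eta=0$, $r=0$.} Now $\sigma=t+\sum\frac2{b_i}$ is
even. If $k=2$, then $\sum b_i\ge8$ forces $\sum\frac1{b_i}=\frac12$ and $t$
odd. By \eqref{eq:sum} the $b_i$ are $3,6$ and $t=1$. So $\sigma+\beta=13$,
against \eqref{eq:S}. Hence $k\ge3$.

If $\sigma\ge4$, then $k=3$, $\sigma=4$, $\kappa=2$ and $t\le2$. So either
$t=2$ and $\sum\frac1{b_i}=1$, whence $\sum b_i\le11$, or $t=1$ and all
$b_i=2$. Both contradict \eqref{eq:sum}. Thus $\sigma=2$ and $t\le1$.

If $t=1$, then $\sum\frac1{b_i}=\frac12$, so $\sum b_i\ge2k^2\ge18$. But
$u\le1$ by \eqref{eq:H}, and \eqref{eq:sum} gives $\sum b_i\le17$. So $t=0$ and
$\sum\frac1{b_i}=1$. If $k=4$, we get in the same way $16\le\sum b_i\le13$. If
$k=3$, the divisibility of $\sigma+\beta$ by $3$ shows that the $b_i$ are
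$2,4,4$, so $\kappa=u=1$. By \eqref{eq:b}, two branches of the triple point lie
on one component, which has $\kappa_i=0$. This contradicts $P(0)=0$.
\end{proof}

\subsection{The action of $G$}
In the three configurations $\sigma_1=\sigma_2=1$. So each $\alpha_i$ has
exactly one reducible fibre, say over $y_i\in B_i$. The next two lemmas
complete the proof of Theorem \ref{nonminimal}.

\begin{lemma}
Configurations \emph{(I)} and \emph{(II)} do not occur.
\end{lemma}

\begin{proof}
We first show that $R$ is a central component. Suppose instead that it
dominates $B_1$ and $B_2$. Let $c$ be its point on the string of length two,
which resolves $\frac18(1,3)$ in (I) and $\frac13(1,2)$ in (II). Since
$\theta_R>0$, we have $o(c)\in\{4,8\}$ and $\theta_R\le\frac14$ in (I), and
$o(c)=3$ and $\theta_R\le\frac13$ in (II). A generator of the stabilizer of a
point of $R'$ over $c$ acts on the tangent line of $R'$ by a root of unity
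$\zeta$. It acts on the tangent lines of $C_1$ and $C_2$ by $\zeta^{\rho_1(c)}$
and $\zeta^{\rho_2(c)}$. These are primitive $o(c)$-th roots of unity, and the
type of the singularity shows that they are distinct. So for some $i$ we have
$\rho_i(c)\ge3$ in (I) and $\rho_i(c)\ge2$ in (II). Then \eqref{eq:RH} gives
$d\theta_i\le0$, which is absurd.

Up to exchanging the factors, $R=C_1/H$, where $H=\langle h\rangle$ is the
stabilizer of a point of $C_2$. The branching numbers are $(2,8,8)$ or
$(3,6,6)$. So $|H|$ is $8$ or $6$, $g(C_1)=2$, and $h$ has exactly two fixed
points on $C_1$. No non-trivial group acts freely in genus $2$, so each branch
point of $C_2\lr B_2$ gives a reducible fibre. Thus there is a single branch
point, and $h$ is a product of commutators. Its eigenvalues on
$H^0(C_1,K_{C_1})$ are therefore $\xi,\xi^{-1}$, with $\xi$ of order $|H|$. The
Lefschetz formula gives $2=2-2(\xi+\xi^{-1})$, so $\xi$ has order $4$, a
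contradiction.
\end{proof}

\begin{lemma}
Configuration \emph{(III)} does not occur.
\end{lemma}

\begin{proof}
The curve $R$ meets a string twice, so it dominates both $B_i$. The three
points of $R\cap E$ lie over $y_i$, whose branching number $m$ is a multiple of
$8$. By \eqref{eq:RH} we get $d\ge m(\frac12+\frac18+\frac18)\ge6$ and
$\theta_i\le\theta_R/6\le\frac1{24}$. Hence both covers $C_i\lr B_i$ have
branching numbers $(2,3,8)$.

Let $H=\langle h\rangle\cong\mZ_8$ be the stabilizer of a point of $C_2$ over
$y_2$, and put $\iota=h^4$. The non-free orbits of $H$ on $C_1$ are two fixed
points $x,x'$ and one orbit of length four, and they all lie over $y_1$. So
$\iota$ has six fixed points, all in one $G$-orbit. As stabilizers are cyclic,
an element carrying one of them to another commutes with $\iota$. Therefore
$|C_G(\iota)|=6\cdot8=48$. In the same way $N=N_G(H)$ is transitive on
$\{x,x'\}$, and has order $16$. The corresponding singularities are
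$\frac18(1,1)$ and $\frac18(1,3)$, so the elements of $N\setminus H$ conjugate
$h$ to $h^3$. Thus $N$ is semidihedral: its centre is $\langle\iota\rangle$,
and it has two conjugacy classes of involutions. Since
$N_G(N)\subseteq C_G(\iota)$, the group $N$ is a Sylow $2$-subgroup of its
normalizer, hence of $G$. So $G$ has at most two classes of involutions.

Now let $\iota_i$ generate the stabilizer of a point of $C_i$ with branching
number $2$. If two of $\iota,\iota_1,\iota_2$ were conjugate, $T$ would have a
singular point not lying over $(y_1,y_2)$. This gives three classes, a
contradiction.
\end{proof}

\section{The sharp inequalities}\label{sec:final}

\subsection{Fibrations over $\mP^1$}

\begin{proposition}\label{P1}
Assume that $K_X$ is ample, $B_2\cong\mP^1$ and $\alpha_2$ factors through
$\pi$. Then $\delta\ne5$.
\end{proposition}

\begin{proof}
Let $\delta=5$. By Lemma \ref{easy} the results of Section \ref{sec:min} apply,
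and all $\kappa_i\ge1$. Split \eqref{eq:main} as $15=\sum c(F)$, where $F$ runs
over the reducible fibres of $\alpha_2$ and
$c(F)=\kappa_F+2k_F+\sigma_F+\eta_F$ collects the terms coming from $F$.

If $\pi$ contracts no curve of $F$, all entries in $F$ are at least $3$. By
\eqref{eq:Y} there are then at least three strings, and $c(F)\ge11$.

Otherwise the central component $Y$ is the only $(-1)$-curve in $F$. So
$\pi(F)$ contains exactly one special point $p$, and $\sum_F\frac qn=1$. As $F$
is a tree, distinct branches at $p$ lie on distinct components, which do not
meet elsewhere. We claim that $\eta_p\ge1$. If not, $p$ is $\sA_2$, $\sA_3$ or
$\sD_4$, and by \eqref{eq:b} the outer strings begin with entries at least $7$,
$5$ or $4$, respectively. This gives $\sum_F\frac qn<1$, proving the claim.
Hence $c(F)>8$ if $k_F\ge2$. If $k_F=1$, then $\kappa_F=2d_p-2$, so again
$c(F)>8$ unless $p$ is $\sA_4$. In that case $c(F)>7$ and the strings have
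orders $2,5,10$, so $g(C_1)=2$.

Thus there are at most two reducible fibres, while $C_2\lr\mP^1$ has at least
three branch points. Consequently
\begin{itemize}
\item[$(*)$] some automorphism of prime order, necessarily dividing $g(C_1)-1$,
acts freely on $C_1$.
\end{itemize}
So $g(C_1)\ne2$, and there is exactly one reducible fibre. By \eqref{eq:main},
$k\le4$ and $k+\nu_0$ is odd. If $\nu_0=0$, then $k=3$, the strings are
$[3],[3],[3]$ and $3\delta=11$. So $\nu_0=1$, $\sigma_2=1$ and $k\in\{2,4\}$.
Note that if $p$ is non-simple and $\eta=1$, then $m_1=4$ and $\eps_1=0$; so
$e_1=Y$, and $p$ is an ordinary quadruple point.

\emph{Let $k=4$.} Then $\eta=1$, all $\kappa_i=1$, and $b_i=3+w_i$. The point
$p$ is not $\sA_4$, since a fibre component with $\kappa_i=1$ has $p_a\le1$.
For $\sA_5$ we would get $\sigma_2>\frac23+\frac16+\frac16$, and for $\sD_5$ we
would get $\sigma_2\ge\frac12+\frac4{11}+\frac17>1$. For $\sD_6$ the strings
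are $[2,4],[5],[5]$ with an entry $3$ appended to one of them, so
$\sigma_2=\frac{93}{95}$ or $\frac{69}{70}$. Hence $p$ is an ordinary quadruple
point, and there are four strings $[4]$. The cyclic cover $C_1\lr Y$ is then
$y^4=f(x)$, with $f$ squarefree of degree $4$. An involution of a smooth plane
quartic fixes a line pointwise, so $(*)$ fails.

\emph{Let $k=2$.} Then $\kappa+\sigma+\eta=11$, and $p$ has at most two
branches. If $p$ were non-simple, then $p_a(\Delta)\ge5$ and $\Delta^2\le0$
would give $\kappa\ge8$, so $\eta=1$ and $p$ would have four branches. If $p$
were unibranch, $\pi(F)$ would consist of two curves meeting transversally at
one point. Both would have self-intersection $-1$ and one would be smooth
rational, against the minimality of $X$. If $p$ is $\sD_{2h+3}$ or $\sE_7$, the
string containing the tail has one end at most $3$ and the other at least $4$,
so it is the only asymmetric string. Hence $p$ is $\sA_{2h-1}$ with $h\ge3$.
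Then $\sigma=2$, $\kappa=11-h$ and
\[
b_1+b_2=15+h,\qquad \frac1{b_1}+\frac1{b_2}=\frac1h .
\]
This forces $h\le5$, and the only solution is $h=5$, $b_1=b_2=10$. So $C_1$ is
the hyperelliptic curve $y^{10}=x^2-1$, of genus $4$. An automorphism of order
$3$ preserves some fibre of the hyperelliptic map, and so fixes its points.
Again $(*)$ fails.
\end{proof}

\subsection{Examples}
The covers below are provided by the Riemann existence theorem.

\begin{example}\label{ex1}
Fix $n\ge2$ and a prime $p\ge7$ with $p\equiv1\pmod{2n}$. Let
$G=\mathrm{PSL}_2(\mathbb F_p)$, let $A$ be its diagonal subgroup, and let
$H\subseteq A$ have order $n$. The normalizer of $A$ is dihedral of order
$2|A|$, and $A$ meets its other conjugates trivially. As $G$ is perfect, there
is a $G$-cover $C_1\lr B_1$, with $g(B_1)$ large, having one branch point,
whose monodromy generates $A$. As $G$ is generated by elements of order $p$,
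any curve $B_2$ has a $G$-cover $C_2$ of genus at least $2$ such that one local
monodromy is a prescribed generator of $H$ and all the others have order $p$.

The group $H$ fixes two points of $C_1$, with inverse rotations, and acts
freely elsewhere. So $\mathrm{Sing}(T)=\frac1n(1,q)+\frac1n(1,n-q)$, where $q$
is any prescribed unit modulo $n$. Rational curves lie in the fibres of
$\alpha_1$, so $S$ is minimal by Lemma \ref{three}. For $q=1$ we get
$\delta=n$; thus every value allowed by Corollary \ref{two} occurs. If $n=2$
and $C_2\lr B_2$ has two branch points with monodromy in $H$, we get four
nodes. The central component for $\alpha_1$ then has self-intersection $-2$, so
$S$ is again minimal.
\end{example}

\begin{example}\label{ex2}
Let $\omega$ be a primitive cube root of unity, $V=\mZ[\omega]/(4)$ and
$G=V\rtimes\langle g\rangle$, where $g$ has order $3$ and acts by $\omega$. Let
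$v=1\in V$ and $H=\langle v\rangle\cong\mZ_4$. The elements
$(1-\omega)^{-1}\in V$ and $g$ generate $G$, and their commutator is $v$. So
any curve $B_2$ of positive genus has a $G$-cover $C_2$ with one branch point,
of monodromy $v$. Let $C_1\lr\mP^1$ have monodromies
\[
(a)\quad v,\ g,\ (vg)^{-1}\qquad\text{or}\qquad
(b)\quad v,\ g,\ g,\ (vg^2)^{-1}.
\]
All elements of $G\setminus V$ have order $3$, so $g(C_1)$ is $3$ or $19$. The
group $H$ fixes four points of $C_1$, with the same rotation, and acts freely
elsewhere. Hence $\mathrm{Sing}(T)=4\times\frac14(1,1)$ and $K_S^2=8\chi-6$.
The central component $Y=C_1/H$ has $Y^2=-1$, and its genus is $0$ in case
$(a)$ and $4$ in case $(b)$. All rational curves of $S$ lie in $E\cup Y$.

In case $(a)$, contracting $Y$ gives a fibration $X\lr B_2$ with $\delta=5$,
whose only rational curves are four $(-3)$-curves. For $g(B_2)=1$, surfaces of
this kind were found by Mistretta and Polizzi \cite{MP10}. In case $(b)$ the
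surface $X=S$ is fibred over $\mP^1$ by $\alpha_1$, has $\delta=6$, and its
only rational curves are four $(-4)$-curves. In both cases $X$ is of general
type by Corollary \ref{two} and has no $(-2)$-curves, so $K_X$ is ample.
\end{example}

\subsection{The main results}

\begin{proof}[Proof of Theorem A]
By Lemma \ref{easy} we may assume that $T$ is singular, $g(C_i)\ge2$ and
$\delta\le4$. Then $S=X$ by Theorem \ref{nonminimal}. From \eqref{eq:S} we get
$2+2\ell\le\sigma+\beta=3\delta$ and $\ell\equiv\delta\pmod 2$, so
$\ell\le\delta$.

If there are two strings, Lemma \ref{strings}$(iii)$ gives $\delta=\ell$. The
pairs $\frac nq,\frac n{n-q}$ of total length at most $4$ are
\[
[2],\,[2];\qquad [3],\,[2,2];\qquad [4],\,[2,2,2];\qquad [3,2],\,[2,3].
\]
Suppose there are at least three strings. Each contributes at least $3$ to
$\sigma+\beta$, with equality only for $[2]$. So if all have length one, they
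are all equal to $[2]$, and there are four of them because $\sigma_2\in\mZ$.
Otherwise, by Lemma \ref{strings}$(ii)$, they are $[b,b],[b'],[b'']$ with
$2b+b'+b''\le10$, and then $\sigma_2$ is never an integer. This proves the
list. All its cases occur by Example \ref{ex1}, quasi-bundles being obvious.
\end{proof}

\begin{proof}[Proof of Theorem B]
Choose a standard isotrivial fibration $S\lr T$ birational to $X$, with
$\alpha_2$ corresponding to the fibration of $X$ when one is given. If $T$ were
smooth, the uniqueness of minimal, or relatively minimal, models would give
$X\cong S$. So $T$ is singular.

Passing to the minimal model preserves $\chi$, and it increases $K^2$ unless
$X$ is minimal. Hence Theorem A gives the inequality in $(i)$, and shows that
in case of equality $X=S$ and $T$ has exactly two nodes. By Lemma \ref{easy} we
then have $g(C_i)\ge2$, so $K_T$ is ample and $T$ is the canonical model. In
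each singular case listed in Theorem A the minimal surface $S$ contains a
$(-2)$-curve, which proves $(ii)$. Part $(iii)$ follows from $(ii)$ and
Proposition \ref{P1}. Sharpness is shown by Example \ref{ex1} with $n=2$ and by
Example \ref{ex2}.
\end{proof}

One question about the equality case in $(ii)$ is left open.

\begin{problem}
Is there a regular surface $X$, birational to an isotrivial fibration, with
$K_X$ ample and $K_X^2=8\chi(\mO_X)-5$? By Theorem \emph{B}, both pencils would
have base points on $X$.
\end{problem}

\end{document}
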